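\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{remark}{Remark}[section]
\def\br{\begin{remark}\rm\small}
\def\er{\end{remark}}
\def\bt{{\mathbf t}}
\def\bbt{\bar{\mathbf t}}
\def\Zb{{\mathbf Z}}

\title{A short derivation of the fermionic representation and Schur function expansions of two-matrix model partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harnad and Orlov showed that the deformed eigenvalue integral of a two-matrix model is, up to an explicit factor, a two-component fermionic expectation value, and expanded it in four double series and one quadruple series of Schur functions. All six formulae are derived here from one observation: an alternating Laurent polynomial is determined by its terms with decreasing exponents. The argument makes no appeal to Wick's theorem, the Cauchy--Littlewood identity, the Jacobi--Trudi theorem or the Cauchy--Binet formula.
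\end{abstract}

\section{Introduction}

Fix a complex measure $d\mu(x,y)$ on $\mathbb C^2$ whose bimoments
\begin{equation}
B_{ij}:=\int x^iy^j\,d\mu(x,y),\qquad i,j\in\Zb,
\end{equation}
converge absolutely. Given integers $n,m$ and four sequences of parameters, grouped as $\bt=(\bt^{(1)},\bt^{(2)})$ and $\bbt=(\bbt^{(1)},\bbt^{(2)})$, put
\begin{equation}\label{measure}
d\mu(x,y|\bt,n,m,\bbt):=x^ny^m
e^{V(x,\bt^{(1)})+V(y,\bt^{(2)})+V(x^{-1},\bbt^{(1)})+V(y^{-1},\bbt^{(2)})}\,d\mu(x,y),
\end{equation}
where $V(x,t):=\sum_{k\ge1}t_kx^k$. The bimoments of (\ref{measure}) at $n=m=0$ are written $B_{ij}(\bt^{(1)},\bt^{(2)},\bbt^{(1)},\bbt^{(2)})$. Our subject is the integral
\begin{equation}\label{ZN}
Z_N=Z_N(\bt,n,m,\bbt):=\int\Delta_N(x)\Delta_N(y)\prod_{i=1}^N d\mu(x_i,y_i|\bt,n,m,\bbt),
\end{equation}
in which $\Delta_N(x):=\det(x_i^{N-j})$ is the Vandermonde determinant and $Z_0:=1$. For suitable measures it is the partition function of a model of normal matrices, or of coupled hermitian or unitary matrices, after reduction to eigenvalues (see \cite{IZ} and Appendix A of \cite{HO}).

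The main result of Harnad and Orlov \cite{HO} has three parts, valid for all $n,m\in\Zb$. The notation is explained in subsections \ref{alternating} and \ref{fermions}.

\medskip\noindent
(I) \emph{Fermionic representation.} The two-component Toda lattice $\tau$-function
\begin{equation}\label{tau}
\tau_N:=\langle N+n,-N-m|\,e^{H(\bt)}e^Ae^{\bar H(\bbt)}\,|n,-m\rangle
\end{equation}
vanishes for $N<0$, while for $N\ge0$
\begin{equation}\label{I}
\tau_N=\frac{\varepsilon\,e^{\gamma}}{N!}\,Z_N,\qquad
\varepsilon:=(-1)^{\frac12N(N+1)+mN},\qquad
\gamma:=-\sum_{\alpha=1}^2\sum_{k\ge1}k\,t_k^{(\alpha)}\bar t_k^{(\alpha)}.
\end{equation}

\medskip\noindent
(II) \emph{Double expansions.} Let $N\ge1$. Here and below, partitions have at most $N$ parts and determinants are $N\times N$. Write $\bt_+^{(\alpha)}:=\bt^{(\alpha)}$ and $\bt_-^{(\alpha)}:=\bbt^{(\alpha)}$. For each choice of signs $\epsilon,\epsilon'$,
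\begin{equation}\label{II}
Z_N=N!\sum_{\lambda,\mu}g^{\epsilon\epsilon'}_{\lambda\mu}\,
s_\lambda(\bt^{(1)}_\epsilon)\,s_\mu(\bt^{(2)}_{\epsilon'}),
\end{equation}
where, with $h_i:=\lambda_i+N-i$, $h'_j:=\mu_j+N-j$ and $c:=(-1)^{\frac12N(N-1)}$,
\begin{equation}\label{g}
\begin{aligned}
g^{++}_{\lambda\mu}&=\det\big(B_{n+h_i,\;m+h'_j}(0,0,\bbt^{(1)},\bbt^{(2)})\big),\\
g^{--}_{\lambda\mu}&=\det\big(B_{n+N-1-h_i,\;m+N-1-h'_j}(\bt^{(1)},\bt^{(2)},0,0)\big),\\
g^{+-}_{\lambda\mu}&=c\,\det\big(B_{n+h_i,\;m+N-1-h'_j}(0,\bt^{(2)},\bbt^{(1)},0)\big),\\
g^{-+}_{\lambda\mu}&=c\,\det\big(B_{n+N-1-h_i,\;m+h'_j}(\bt^{(1)},0,0,\bbt^{(2)})\big).
\end{aligned}
\end{equation}

\medskip\noindent
(III) \emph{Quadruple expansion.} For $N\ge1$,
\begin{equation}\label{III}
Z_N=\sum_{\lambda,\mu,\nu,\eta}I_{\lambda\mu\nu\eta}\,
s_\lambda(\bt^{(1)})s_\mu(\bt^{(2)})s_\nu(\bbt^{(1)})s_\eta(\bbt^{(2)}),
\end{equation}
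where, with $\tilde\nu_i:=\nu_1-\nu_{N+1-i}$ and $\tilde\eta_i:=\eta_1-\eta_{N+1-i}$,
\begin{equation}\label{coefIII}
I_{\lambda\mu\nu\eta}=N!\sum_{\rho,\sigma}c^\rho_{\lambda\tilde\nu}\,c^\sigma_{\mu\tilde\eta}\,
\det\big(B_{n+\rho_i-\nu_1+N-i,\;m+\sigma_j-\eta_1+N-j}\big).
\end{equation}

\medskip
Several derivations are known. In \cite{HO}, part (I) is obtained from Wick's theorem, and (II), (III) are proved both with fermions and directly. The direct proof is the shorter one. Like that of Orlov and Shiota \cite{OS} for normal matrices, it expands the weights by the Cauchy--Littlewood identity, converts Schur functions to ratios of determinants by the Jacobi--Trudi theorem, and applies Andr\'eief's formula (see \cite{F}). Adler and van Moerbeke \cite{AvM} reach the series of type $++$ by applying the Cauchy--Binet formula to a deformed moment determinant.

We shorten both halves of the proof. In Section \ref{fermionic}, two eigenvalue equations reduce (I) to a single matrix element, equal to $\pm1$. In Section \ref{series} we use the fact that Cauchy--Littlewood and Jacobi--Trudi are needed only in combination, and that this combination is easier than either theorem: it is read off from the rows of one determinant. The same step handles positive and negative powers of the eigenvalues.

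The tools are classical, and only their arrangement is claimed here. Comparing coefficients of alternating polynomials goes back to Frobenius and is used throughout Chapter I of \cite{Mac}. Formula (\ref{toeplitz}) below is the character expansion of Voiculescu \cite{V} and Balantekin (\cite{B}, eq.~(2.8)), who deduces it from a Cauchy--Binet formula in Hua's book \cite{Hua}. The fermionic formalism is that of the Kyoto school \cite{JM,UT}, reviewed in \cite{AZ}, and the eigenvalue argument is the usual one for coherent states. Proofs of the identities we use are included.

\br
The arXiv version of \cite{HO} has $N+m+1-h'_j$ as the second index in $g^{--}$ and $g^{+-}$. The case $N=1$ shows that this is a misprint for the index in (\ref{g}). Our $\tilde\eta$ is the one in Appendix C of \cite{HO}.
\er

\br
We treat (I)--(III) as perturbation series, that is, as identities of formal power series in $\bt,\bbt$. At each order the integrands are Laurent polynomials, so only finite sums are exchanged with integrals. If $\bbt=0$, only the $B_{ij}$ with $i\ge n$, $j\ge m$ occur, and only these need exist. This covers the models with polynomial potentials. In (II), the two unexpanded sequences enter only as part of the measure, and may take any values for which the bimoments in (\ref{g}) converge absolutely.

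All the parameters may be given numerical values if the measure
\[
\exp\Big(\sum_{k\ge1}\big(|t^{(1)}_kx^k|+|t^{(2)}_ky^k|+|\bar t^{(1)}_kx^{-k}|+|\bar t^{(2)}_ky^{-k}|\big)\Big)\,|d\mu(x,y)|
\]
has finite bimoments. By dominated convergence, the Taylor series of $Z_N$ and of the deformed bimoments then converge absolutely to these integrals. The series (\ref{II}) and (\ref{III}), with terms collected by the total weight of the partitions, are regroupings of the Taylor series of $Z_N$, so they converge to $Z_N$. The series in (\ref{I}) converges as well when $\gamma$ converges absolutely.
\er

\subsection{Alternating polynomials and Schur functions}\label{alternating}

A \emph{signature} is a sequence of integers $\kappa=(\kappa_1\ge\dots\ge\kappa_N)$. It is a partition if $\kappa_N\ge0$. Put $\delta:=(N-1,\dots,1,0)$ and $x^h:=x_1^{h_1}\cdots x_N^{h_N}$, and define
\begin{equation}
a_\kappa(x):=\det\big(x_i^{\kappa_j+N-j}\big).
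\end{equation}
Adding an integer $p$ to a sequence means adding it to each entry. Thus $a_0=\Delta_N$ and $a_{\kappa+p}=(x_1\cdots x_N)^p\,a_\kappa$.

In an alternating Laurent polynomial $P(x_1,\dots,x_N)$, no monomial has two equal exponents, and permuting the exponents multiplies a coefficient by the sign of the permutation. Sorting the exponents therefore gives
\begin{equation}\label{sort}
P=\sum_\kappa P_\kappa\,a_\kappa,\qquad P_\kappa:=\text{the coefficient of $x^{\kappa+\delta}$ in $P$}.
\end{equation}

From the theory of symmetric functions we need two definitions (\cite{Mac}, Chapter I). The Schur functions of a sequence $t=(t_1,t_2,\dots)$ are
\begin{equation}\label{schur}
s_\lambda(t):=\det\big(s_{\lambda_i-i+j}(t)\big),\qquad
\sum_{r\in\Zb}s_r(t)x^r:=e^{V(x,t)}.
\end{equation}
The Littlewood--Richardson coefficients are the structure constants for products of the $GL(N)$ characters $a_\lambda/\Delta_N$:
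\begin{equation}\label{LR}
a_\lambda\,a_\nu=\Delta_N\sum_\rho c^\rho_{\lambda\nu}\,a_\rho .
\end{equation}
We never use the theorem that identifies these characters with specializations of (\ref{schur}).

\subsection{Two-component fermions}\label{fermions}

Our conventions are those of \cite{HO}. The operators $f^{(\alpha)}_i,\bar f^{(\alpha)}_i$ ($i\in\Zb$, $\alpha=1,2$) anticommute, except that $[f^{(\alpha)}_i,\bar f^{(\alpha)}_i]_+=1$. The Fock space is generated by a vacuum $|0,0\rangle$, which is killed by $f^{(\alpha)}_i$ for $i<0$ and by $\bar f^{(\alpha)}_i$ for $i\ge0$.

This space has the usual orthonormal basis labelled by occupied levels. In the vacuum the negative levels of both components are occupied, and any other basis vector differs from it at finitely many levels. Up to sign, $f^{(\alpha)}_i$ fills level $i$ of component $\alpha$, and its transpose $\bar f^{(\alpha)}_i$ empties that level. Each gives zero when this is impossible.

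The charged vacua are $|p,q\rangle:=C^{(2)}_qC^{(1)}_p|0,0\rangle$ and their transposes $\langle p,q|$, where
\begin{equation}
C^{(\alpha)}_p:=f^{(\alpha)}_{p-1}\cdots f^{(\alpha)}_0\quad(p>0),\qquad
C^{(\alpha)}_0:=1,\qquad
C^{(\alpha)}_p:=\bar f^{(\alpha)}_{p}\cdots\bar f^{(\alpha)}_{-1}\quad(p<0).
\end{equation}
The occupied levels of $|p,q\rangle$ are those below $p$ in the first component and those below $q$ in the second. For all $p,q\in\Zb$,
\begin{equation}\label{step}
f^{(1)}_p\bar f^{(2)}_{q-1}|p,q\rangle=(-1)^{q-1}|p+1,q-1\rangle .
\end{equation}
Indeed, each of the two operators adds or cancels a leftmost factor in its own $C^{(\alpha)}$, and $f^{(1)}_p$ must first pass the $|q-1|$ factors of $C^{(2)}_{q-1}$.

Introduce the fields and currents
\begin{equation}
f^{(\alpha)}(z):=\sum_{i\in\Zb}z^if^{(\alpha)}_i,\quad
\bar f^{(\alpha)}(z):=\sum_{i\in\Zb}z^{i}\bar f^{(\alpha)}_{-i-1},\quad
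H^{(\alpha)}_k:=\sum_{i\in\Zb}f^{(\alpha)}_i\bar f^{(\alpha)}_{i+k}\quad(k\ne0).
\end{equation}
The operators in (\ref{tau}) are $A:=\int f^{(1)}(x)\bar f^{(2)}(y)\,d\mu(x,y)$ and
\begin{equation}\label{HH}
H=H(\bt):=\sum_{k\ge1}\big(t^{(1)}_kH^{(1)}_k-t^{(2)}_kH^{(2)}_k\big),\qquad
\bar H=\bar H(\bbt):=\sum_{k\ge1}\big(\bar t^{(2)}_kH^{(2)}_{-k}-\bar t^{(1)}_kH^{(1)}_{-k}\big).
\end{equation}
Since $A$ is bilinear in the fermions, (\ref{tau}) is a $\tau$-function of the two-component Toda lattice by definition (\cite{HO}, Section 2.2). We use three standard relations, which are checked in Appendix \ref{app}:
\begin{gather}
H|p,q\rangle=0,\qquad\langle p,q|\bar H=0,\label{vac}\\
[H^{(\alpha)}_k,f^{(\beta)}(z)]=\delta_{\alpha\beta}z^kf^{(\beta)}(z),\qquad
[H^{(\alpha)}_k,\bar f^{(\beta)}(z)]=-\delta_{\alpha\beta}z^k\bar f^{(\beta)}(z),\label{shift}\\
[H,\bar H]=\gamma.\label{heis}
\end{gather}

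\section{$Z_N(\bt,n,m,\bbt)$ as a fermionic expectation value}\label{fermionic}

We prove (I) by identifying the integrands of its two sides. Put
\[
\langle L|:=\langle N+n,-N-m|,\qquad|R\rangle:=|n,-m\rangle,\qquad
\Psi_r:=\prod_{i=1}^rf^{(1)}(x_i)\bar f^{(2)}(y_i).
\]

\noindent{\bf Proof of (I):}
The coefficient of $x^hy^k$ in $\Psi_r$ fills the levels $h_1,\dots,h_r$ of the first component and empties the levels $-k_1-1,\dots,-k_r-1$ of the second. A matrix element of $\Psi_r$ between basis vectors is therefore a Laurent polynomial, and its integral is the corresponding matrix element of $A^r$. Since $H$ and $\bar H$ preserve the charge of each component, only $r=N$ contributes to (\ref{tau}). Hence $\tau_N=0$ for $N<0$. For $N\ge0$, writing $\Psi:=\Psi_N$,
\begin{equation}\label{integrand}
N!\,\tau_N=\int\langle L|e^H\Psi e^{\bar H}|R\rangle\prod_{i=1}^Nd\mu(x_i,y_i).
\end{equation}

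Let
\[
U:=\sum_{i=1}^N\big(V(x_i,\bt^{(1)})+V(y_i,\bt^{(2)})\big),\qquad
\bar U:=\sum_{i=1}^N\big(V(x_i^{-1},\bbt^{(1)})+V(y_i^{-1},\bbt^{(2)})\big).
\]
Relations (\ref{shift}) and (\ref{heis}) give $[H,\Psi]=U\Psi$, $[\Psi,\bar H]=\bar U\Psi$ and $[H,e^{\bar H}]=\gamma e^{\bar H}$. By (\ref{vac}), then, $\Psi e^{\bar H}|R\rangle$ is an eigenvector of $H$ with eigenvalue $\gamma+U$, and $\langle L|\Psi$ is an eigenvector of $\bar H$ with eigenvalue $\bar U$. Thus
\begin{equation}\label{eigen}
\langle L|e^H\Psi e^{\bar H}|R\rangle
=e^{\gamma+U}\langle L|\Psi e^{\bar H}|R\rangle
=e^{\gamma+U+\bar U}\langle L|\Psi|R\rangle .
\end{equation}

All the fields in $\Psi$ anticommute, so $\langle L|\Psi|R\rangle$ is alternating in $x$ and in $y$. The two vacua prescribe which levels must be filled and emptied, so its only monomial with decreasing exponents is $x^{\delta+n}y^{\delta+m}$. By $N$ applications of (\ref{step}), the coefficient of this monomial is
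\[
\langle L|\big(f^{(1)}_{n+N-1}\bar f^{(2)}_{-m-N}\big)\cdots\big(f^{(1)}_{n}\bar f^{(2)}_{-m-1}\big)|R\rangle
=(-1)^{(m+1)+\dots+(m+N)}=\varepsilon .
\]
Applying (\ref{sort}) in $x$ and in $y$, we get
\begin{equation}\label{bare}
\langle L|\Psi|R\rangle=\varepsilon\,\Delta_N(x)\Delta_N(y)\prod_{i=1}^Nx_i^ny_i^m .
\end{equation}
By (\ref{eigen}) and (\ref{bare}), the right side of (\ref{integrand}) is $\varepsilon e^\gamma Z_N$. \qed

\section{Schur function expansions by comparison of coefficients}\label{series}

\subsection{Two row-by-row evaluations}

When row $i$ of a determinant involves only the variables $x_i,y_i$, multilinearity lets us extract a coefficient, or integrate, one row at a time. We do each once.

For any weight $u(x)=\sum_ru_rx^r$, the product $\Delta_N(x)\prod_iu(x_i)=\det\big(x_i^{N-j}u(x_i)\big)$ is alternating. Taking the coefficient of $x_i^{\kappa_i+N-i}$ in row $i$, we find from (\ref{sort}) that
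\begin{equation}\label{toeplitz}
\Delta_N(x)\prod_{i=1}^Nu(x_i)=\sum_\kappa\det\big(u_{\kappa_i-i+j}\big)\,a_\kappa(x).
\end{equation}

For any signatures $\kappa,\kappa'$ we have the monomial case of Andr\'eief's formula,
\begin{equation}\label{int}
\int a_\kappa(x)\,a_{\kappa'}(y)\prod_{i=1}^Nx_i^ny_i^m\,d\mu(x_i,y_i)
=N!\,\det\big(B_{n+\kappa_i+N-i,\;m+\kappa'_j+N-j}\big).
\end{equation}
Indeed, relabelling the pairs $(x_i,y_i)$ shows that all $N!$ terms of $a_\kappa(x)$ contribute as much as $x^{\kappa+\delta}$ does, and $x^{\kappa+\delta}a_{\kappa'}(y)=\det\big(x_i^{\kappa_i+N-i}y_i^{\kappa'_j+N-j}\big)$ is integrated row by row. The same holds for a deformed measure and its bimoments.

\subsection{The double series}

\noindent{\bf Proof of (II):}
Take $u=e^{V(x,t)}$ in (\ref{toeplitz}). If $\kappa_N<0$, the last row of $(u_{\kappa_i-i+j})$ vanishes. Otherwise the determinant is $s_\kappa(t)$, by the definition (\ref{schur}). So
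\begin{equation}\label{plus}
\Delta_N(x)\prod_{i=1}^Ne^{V(x_i,t)}=\sum_\lambda s_\lambda(t)\,a_\lambda(x).
\end{equation}
Now take $u=e^{V(x^{-1},\bar t)}$, so that $u_r=s_{-r}(\bar t)$. Reversing the order of both rows and columns turns the determinant into $\det\big(s_{\kappa^*_i-i+j}(\bar t)\big)$, where $\kappa^*:=(-\kappa_N,\dots,-\kappa_1)$. So
\begin{equation}\label{minus}
\Delta_N(x)\prod_{i=1}^Ne^{V(x_i^{-1},\bar t)}=\sum_\lambda s_\lambda(\bar t)\,a_{\lambda^*}(x).
\end{equation}

In (\ref{ZN}), use (\ref{plus}) or (\ref{minus}) for $x$ according as $\epsilon$ is $+$ or $-$, and likewise for $y$ and $\epsilon'$. Leave the other two exponentials in the measure, and integrate by (\ref{int}). The result is (\ref{II}). The coefficients take the form (\ref{g}) because the entries of $\lambda+\delta$ are the $h_i$, while those of $\lambda^*+\delta$ are the $N-1-h_i$ in reverse order, and each reversal contributes the sign $c$. \qed

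\subsection{The quadruple series}

\noindent{\bf Proof of (III):}
Since $\nu^*=\tilde\nu-\nu_1$, the definition (\ref{LR}) gives $a_\lambda a_{\nu^*}=\Delta_N\sum_\rho c^\rho_{\lambda\tilde\nu}\,a_{\rho-\nu_1}$. Multiply (\ref{plus}) by (\ref{minus}) and cancel one factor $\Delta_N$:
\begin{equation}
\Delta_N(x)\prod_{i=1}^Ne^{V(x_i,t)+V(x_i^{-1},\bar t)}
=\sum_{\lambda,\nu}s_\lambda(t)s_\nu(\bar t)\sum_\rho c^\rho_{\lambda\tilde\nu}\,a_{\rho-\nu_1}(x).
\end{equation}
Inserting this into (\ref{ZN}) for both $x$ and $y$, and integrating by (\ref{int}), gives (\ref{III}) with the coefficients (\ref{coefIII}). \qed

\br
One may instead apply (\ref{toeplitz}) directly to the full weights $u=e^{V(x,\bt^{(1)})+V(x^{-1},\bbt^{(1)})}$ and $v=e^{V(y,\bt^{(2)})+V(y^{-1},\bbt^{(2)})}$. This collects the quadruple series into a sum over pairs of signatures, with no Littlewood--Richardson coefficients:
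\[
Z_N=N!\sum_{\kappa,\kappa'}\det\big(u_{\kappa_i-i+j}\big)\,\det\big(v_{\kappa'_i-i+j}\big)\,
\det\big(B_{n+\kappa_i+N-i,\;m+\kappa'_j+N-j}\big).
\]
\er

\section{Summary and comparison with earlier derivations}

The fermionic representation and the five expansions come from applying (\ref{sort}) twice: to a matrix element in (\ref{bare}), and to a weighted Vandermonde determinant in (\ref{toeplitz}).

The first application replaces three steps of \cite{HO}: the determinantal form of Wick's theorem, the factorization of expectation values into components, and the passage from neutral to charged vacua. The sign for general $n,m$ comes from the one-step relation (\ref{step}), and no exponential has to be moved past another.

The second application replaces the three facts on symmetric functions used in the direct proofs of \cite{HO,OS}. These are the Cauchy--Littlewood identity, the Jacobi--Trudi theorem, and the vanishing of a Schur function of $N$ variables whose partition has more than $N$ parts. Their joint consequence is (\ref{plus}), in which $s_\lambda(t)$ appears as the very determinant that defines it, and longer partitions never arise. In contrast with \cite{AvM}, no products of semi-infinite matrices are formed or expanded in minors, and the negative powers cost only a reversal of rows and columns.

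\appendix
\section{Appendix: verification of formulae (\ref{vac})--(\ref{heis})}\label{app}

We include the usual argument (cf.\ \cite{JM,AZ}) for completeness.

Each term of $H^{(\alpha)}_k$ moves a particle from a level $i+k$ to an empty level $i$, so only finitely many terms act on a given basis vector. The transpose of $H^{(\alpha)}_k$ is $H^{(\alpha)}_{-k}$. No particle of $|p,q\rangle$ can move down, which proves (\ref{vac}).

The anticommutation relations show that $H^{(\alpha)}_k$ commutes with the fermions of the other component, and that
\begin{equation}\label{modes}
[H^{(\alpha)}_k,f^{(\alpha)}_j]=f^{(\alpha)}_{j-k},\qquad
[H^{(\alpha)}_k,\bar f^{(\alpha)}_j]=-\bar f^{(\alpha)}_{j+k}.
\end{equation}
This is (\ref{shift}), written in components.

Let $k,l>0$ and $K:=[H^{(\alpha)}_k,H^{(\beta)}_{-l}]$. The index shifts in (\ref{modes}) commute with each other, so by the Jacobi identity $K$ commutes with every fermion. Hence $K|0,0\rangle$ is killed by every fermion that kills the vacuum, and is a multiple of the vacuum. Since the vacuum generates the Fock space, $K$ is a scalar. By (\ref{vac}), this scalar is the inner product of $H^{(\alpha)}_{-k}|0,0\rangle$ and $H^{(\beta)}_{-l}|0,0\rangle$. Now
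\[
H^{(\alpha)}_{-k}|0,0\rangle=\sum_{i=0}^{k-1}f^{(\alpha)}_i\bar f^{(\alpha)}_{i-k}|0,0\rangle
\]
is a signed sum of $k$ distinct basis vectors, and different pairs $(\alpha,k)$ involve disjoint sets of them. Therefore $K=k\,\delta_{\alpha\beta}\delta_{kl}$, which together with (\ref{HH}) gives (\ref{heis}).

\end{document}
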